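\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\setlist[enumerate]{label=\upshape(\alph*),itemsep=1pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Set-up}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}\textbf{(\thetheorem)}\ }

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\shA}{\mathscr{A}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shS}{\mathscr{S}}
\newcommand{\shZ}{\mathscr{Z}}
\newcommand{\sfH}{\mathsf{H}}
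\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\wt}{\widetilde}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title{\large\textbf{A short proof of the Tate conjecture for divisors on varieties\\ with $h^{2,0}=1$ in large characteristics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamacher, Yang and Zhao showed that, in an arithmetic family of varieties with $h^{2,0}=1$ and non-constant periods, every fiber of sufficiently large characteristic satisfies the Tate conjecture for divisors. We give a short proof of this theorem. It uses no motives, no crystalline cohomology and no theory of integral canonical models, and it includes a direct proof of the required Tate theorem for special endomorphisms.
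\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the general theorem of Hamacher, Yang and Zhao \cite{HYZ} on the Tate conjecture for varieties with $h^{2,0}=1$. Here is an example of its use. Smooth Weierstrass fibrations of height $1$ over curves of genus $1$ are surfaces with $h^{2,0}=1$ whose periods vary \cite[\S7]{HYZ}. Over a finite field, the Tate conjecture for such a surface is equivalent to the BSD conjecture for its generic fiber. The theorem covers all of these surfaces once the characteristic is large. We keep the letter it has in \cite{HYZ}.

\begin{theoremB}
Let $\sfM$ be a connected, separated, smooth $\IZ$-scheme of finite type, and let $f\colon\sX\to\sfM$ be smooth and projective with geometrically connected fibers. Assume that the fibers over $\sfM_\IQ$ have $h^{2,0}=1$, and that over $\sfM_\IQ$ the Kodaira--Spencer map
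\[
T_{\sfM_\IQ}\to\underline{\mathrm{Hom}}(R^1f_*\Omega^1_{\sX/\sfM},\,R^2f_*\mathcal{O}_{\sX})
\]
is not identically zero. Then for all but finitely many primes $p$, for every point $s\in\sfM_{\IF_p}$, closed or not, and for every prime $\ell\ne p$, the map
\[
c_1\colon\Pic(\sX_s)\otimes\IQ_\ell\to\rH^2(\sX_{\bar s},\IQ_\ell(1))^{\Gal(\bar s/s)}
\]
is surjective.
\end{theoremB}

The analogue in characteristic $0$ is due to Moonen \cite{Moo}. The proof in \cite{HYZ} follows Madapusi Pera's strategy for K3 surfaces \cite{MP15}. One maps the base to a Shimura variety, writes Tate classes in terms of special endomorphisms of the Kuga--Satake abelian variety, lifts these to characteristic $0$, and applies the Lefschetz $(1,1)$-theorem.

To carry this out, \cite{HYZ} descends the period morphism to a number field. This takes four cases, and uses Moonen's motivic results together with a moduli interpretation of Shimura varieties of abelian type. The proof then relies on integral canonical models \cite{Kis10}, on the crystalline deformation theory of special endomorphisms \cite{MP16}, on the Tate theorem for them \cite[Thm~6.4]{MP15}, which rests on \cite{Kis17}, and on the specialization theory of tame fundamental groups. The sequel \cite{GY} builds on the same constructions, and we know of no other proof.

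We keep the strategy but use none of these results. Our inputs are classical: Shimura varieties of Hodge type in characteristic $0$, Borel's algebraicity theorem, the theorem of the fixed part, and basic facts on abelian schemes. For non-closed points we also use Zarhin's finiteness theorem for isogenies.

\paragraph{Sketch of Proof} There are three simplifications.

\para We take a naive integral model of the spinor Shimura variety, which is smooth once finitely many primes are inverted. We \emph{define} special endomorphisms in characteristic $p$ as specializations of those in characteristic $0$. They then deform along divisors by definition, so no deformation theory is needed.

We prove directly that they span the Tate classes (Theorem~\ref{thm:tate}). Suppose that $u$ is a Tate class orthogonal to their $\IQ_\ell$-span, and that $e\neq0$ is an isotropic vector in that span. The elements $1+t\,eu$ of the spinor group commute with Galois, so they move our point through points rational over the same field. Only finitely many points can occur. This makes a certain polynomial in $t\in\IQ_\ell$ bounded, hence constant, and that forces $u=0$.

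Arguing by finiteness is Tate's idea \cite{Tat}. It was adapted to Shimura varieties by Kisin \cite{Kis17}; see also \cite[\S6]{BST}. The elements $1+t\,eu$ lift Eichler transvections, and play the role of the twists by Brauer classes in \cite{ASD,LMS,Cha}. To guarantee that $e$ exists we enlarge the quadratic space, a device also used in \cite{MP15}.

\para We do not descend the period morphism to a number field. We only spread it out over a finitely generated ring. The $\ell$-adic Kuga--Satake correspondence is then Galois equivariant for a simple reason: at Noether--Lefschetz points it sends endomorphisms to divisor classes, and these endomorphisms generate the local system (Proposition~\ref{prop:model}). There are no cases. Noether--Lefschetz points serve related purposes in \cite[Lem.~7.5]{Moo} and in the crystalline comparison of \cite{GY}.

\para On the base, a special endomorphism deforms along a subscheme of codimension at most $1$. So it either lifts to characteristic $0$ or yields a class with finite monodromy on a whole fiber. This dichotomy is the key idea of \cite{HYZ}, and goes back to Deligne \cite{Del81}. To control the second alternative, we only need to spread out two finite \'etale covers (Lemma~\ref{lem:monodromy}).

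\begin{remark}
As in \cite[Thm~B]{HYZ}, the set of excluded primes is not explicit. The refinements in \cite[Thms~A and~C]{HYZ} and \cite{GY} give explicit bounds on $p$ for particular families. We do not reprove them.
\end{remark}

\paragraph{Organization of Paper} Section~2 lists standard facts. Section~3 proves the Tate theorem for special endomorphisms. Section~4 constructs the period morphism, and Section~5 proves Theorem~B.

\para We use the following conventions. Geometric points have algebraically closed residue fields, and $\Gal_k$ is the absolute Galois group of $k$. We write $Y[1/\ell]$ for $Y\otimes\IZ[1/\ell]$, and $\rH_1(A,\IZ_\ell)$ for the Tate module of an abelian scheme $A$. For $X$ smooth and projective over an algebraically closed field, a class in $\rH^2(X,\IQ_\ell(1))$ is \emph{algebraic} if it is a $\IQ_\ell$-combination of Chern classes of line bundles. This notion is insensitive to extending the algebraically closed field. VHS stands for variation of $\IQ$-Hodge structures.

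\section{Preliminaries}

\subsection{Specialization}

\para\label{par:spec} Let $Y$ be an integral noetherian scheme on which $\ell$ is invertible.
\begin{enumerate}
\item If $Y$ is normal, the Galois group of its function field surjects onto $\pi_1(Y)$. Hence a morphism between lisse $\IQ_\ell$-sheaves on $Y$ that is given at the generic point extends to $Y$.
\item Let $f\colon X\to Y$ be smooth and projective. If a global section of $R^2f_*\IQ_\ell(1)$ is algebraic at the geometric generic point, then it is algebraic at every geometric point. This follows by specializing line bundles over discrete valuation rings; see \cite[Prop.~3.6]{MaPo} and its proof.
\end{enumerate}

\subsection{Abelian varieties}

\para\label{par:ab} The endomorphisms of a polarized abelian scheme over a noetherian scheme $Y$ are parametrized by a disjoint union of finite $Y$-schemes. Indeed, the pieces given by fixing a Hilbert polynomial are unramified by rigidity, and proper by the N\'eron property.

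Let $A$ be a polarized abelian variety over an algebraically closed field in which $\ell$ is invertible. Then $\End(A)\otimes\IQ_\ell$ injects into $\End(\rH_1(A,\IQ_\ell))$. If $\dagger$ is the Rosati involution, then $\tr(xx^\dagger)$ is a positive rational number for $0\ne x\in\End(A)_\IQ$ \cite[\S\S19, 21]{Mum}. We denote an endomorphism and its realizations by the same letter.

\begin{theorem}\label{thm:finite}
Let $k$ be finitely generated over $\IF_p$, let $A$ be an abelian variety over $k$, and let $d\ge1$. Up to $k$-isomorphism, there are only finitely many polarized abelian varieties $(B,\lambda)$ over $k$ such that $\deg\lambda=d$ and $B$ admits a $k$-isogeny to $A$ of degree prime to $p$.
\end{theorem}

The finiteness of the set of such $B$ is due to Zarhin and Mori; see \cite[XII, Cor.~2.4]{MB} or \cite[Thm~1.1]{Zar}. Each $B$ has finitely many polarizations of degree $d$ up to automorphisms, by the theorem of Narasimhan and Nori \cite[Thm~18.1]{Mil86}. We need Theorem~\ref{thm:finite} only for infinite $k$.

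\section{Special endomorphisms on Shimura varieties}\label{sec:shimura}

\subsection{Spinor Shimura varieties}

\para Let $(V,Q)$ be a quadratic space over $\IQ$ of signature $(n,2)$ with $n\ge1$, and let $C$ be its Clifford algebra. We normalize the bilinear form so that $v^2=Q(v)$ and $vw+wv=\pair{v}{w}$ in $C$. Let $G=\mathrm{CSpin}(V)$ be the group of even units $g$ with $gVg^{-1}=V$. Left multiplication gives embeddings $G\subset\mathrm{GL}(C)$ and $V\subset\End(C)$. Put
\[
\Omega=\{[\omega]\in\mathbb{P}(V_\IC): \pair{\omega}{\omega}=0,\ \pair{\omega}{\bar\omega}<0\}.
\]
A point $[\omega]$ defines a Hodge structure on $V$ with $V^{1,-1}=\IC\omega$. A vector $v\in V$ is a Hodge class exactly when $\pair{v}{\omega}=0$.

Let $*$ be the anti-involution of $C$ that fixes $V$. For a suitable $\delta\in C$, the form $\psi(a,b)=\tr(a\delta b^*)$ is symplectic and embeds $(G,\Omega)$ into a Siegel Shimura datum. Elements of $V$ are self-adjoint for $\psi$, since $\tr(va\delta b^*)=\tr(a\delta(vb)^*)$. Fix a lattice $C_\IZ\subset C$ on which $\psi$ is integral. Let $K=\prod_\ell K_\ell\subset G(\mathbb{A}_f)$ consist of the elements that stabilize $C_\IZ\otimes\widehat\IZ$ and act trivially on it modulo $3$.

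\para\label{par:sh} We use the following facts in characteristic $0$. They come from the existence of the canonical model over the reflex field $\IQ$ and from the moduli description of Siegel varieties; see \cite[1.15, \S\S4--5]{Del71b} and \cite[\S3]{MP16}.
\begin{enumerate}
\item The Shimura variety $\Sh=\Sh_K(G,\Omega)$ is smooth of pure dimension $n$ over $\IQ$. It has a finite morphism to $\shA_\IQ$, where $\shA$ is the fine moduli scheme over $\IZ[1/3]$ of abelian varieties of a fixed dimension, with a polarization of fixed degree and a basis of the $3$-torsion. We write $A$ for the universal abelian scheme and all its pullbacks. The inclusion $V\subset\End(C)$ defines a sub-VHS $\sfV\subset\End(\rH_1(A,\IQ))$ on $\Sh_\IC$.
\item Fix a prime $\ell$. Shrinking $K_\ell$ and passing to the limit gives a pro-\'etale $K_\ell$-torsor $\wt\Sh\to\Sh$, and the right action of $K_\ell$ on $\wt\Sh$ extends to $G(\IQ_\ell)$. Over $\wt\Sh$ there is a symplectic similitude $\eta\colon C_\IZ\otimes\IZ_\ell\xrightarrow{\sim}\rH_1(A,\IZ_\ell)$. Over $\IC$, it carries $V\otimes\IQ_\ell$ to $\sfV\otimes\IQ_\ell$.
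\item For $g\in G(\IQ_\ell)$ there is an $\ell$-power quasi-isogeny $\phi_g\colon g^*A\to A$ over $\wt\Sh$ with $\phi_g\circ g^*\eta=\eta\circ g$. It is the identity for $g\in K_\ell$.
\end{enumerate}

\subsection{Integral model}

Let $\shS$ be the normalization of $\shA$ in $\Sh$. It is finite over $\shA$ and has generic fiber $\Sh$. Choose a multiple $N$ of $3$ such that $\shS[1/N]$ is smooth over $\IZ$. From now on we restrict $\shS$ and $\shA$ to $\IZ[1/N]$.

\begin{lemma}\label{lem:hecke}
For every prime $\ell$, the torsor $\wt\Sh$ extends to a pro-\'etale $K_\ell$-torsor $\wt\shS\to\shS[1/\ell]$. The trivialization $\eta$, the action of $G(\IQ_\ell)$ and the quasi-isogenies $\phi_g$ extend to $\wt\shS$.
\end{lemma}

\begin{proof}
The sheaf $\rH_1(A,\IZ_\ell)$ is lisse on $\shS[1/\ell]$, and $K_\ell$ acts faithfully on $C_\IZ\otimes\IZ_\ell$. So on each connected component, the monodromy of $\wt\Sh\to\Sh$ factors through the fundamental group of $\shS[1/\ell]$. This extends the torsor and $\eta$. Note that $\wt\shS$ is normal, and is the normalization of $\shA[1/\ell]$ in $\wt\Sh$.

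Let $g\in G(\IQ_\ell)$. For large $m$, the isogeny $\ell^m\phi_g^{-1}$ presents $g^*A$ as the quotient of $A$ by a finite $\ell$-subgroup, which is constant via $\eta$. Dividing by the same subgroup over $\wt\shS$ extends $g^*A$ and $\phi_g$. The polarization and level structure of $g^*A$ are defined at a finite level of the tower, and they extend by normality; for the polarization use \cite[I, Prop.~2.7]{FC}. Hence the composite $\wt\Sh\xrightarrow{g}\wt\Sh\to\shA$ extends to $\wt\shS$. By the universal property of normalization, so does $g$. The identities among these extensions hold because they hold on the generic fiber.
\end{proof}

By descent, $\eta(V\otimes\IQ_\ell)\eta^{-1}$ defines a lisse subsheaf $\sfV_\ell\subset\End(\rH_1(A,\IQ_\ell))$ on $\shS[1/\ell]$. It carries the quadratic form $Q$, and its sections are self-adjoint for the Weil pairing.

\subsection{Special endomorphisms}

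Let $\shE\to\shS$ be the scheme of endomorphisms of $A$. The condition $x\in\sfV_\ell$ says that a section of a lisse sheaf vanishes, so it is open and closed on $\shE[1/\ell]$. At a complex point it is equivalent to $x\in\sfV$. Thus it defines an open and closed subscheme $Z\subset\shE_\IQ$ that is independent of $\ell$.

\begin{definition}
Let $\shZ$ be the reduced Zariski closure of $Z$ in $\shE$. For a geometric point $s$ of $\shS$, we call $x\in\End(A_s)$ \emph{special} if $(s,x)$ lies on $\shZ$. Let $L(s)\subset\End(A_s)_\IQ$ be the $\IQ$-span of the special endomorphisms. For a geometric point $y$ of $\wt\shS$ over $s$, put $L_y=\eta_y^{-1}(L(s)\otimes\IQ_\ell)\eta_y$.
\end{definition}

This is a priori more restrictive than the definition in \cite{MP16}. We never need to compare the two.

\begin{lemma}\label{lem:special}\leavevmode
\begin{enumerate}
\item Every irreducible component of $\shZ$ is finite over $\shS$ and flat over $\IZ$, and its generic fiber has dimension at least $n-1$.
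\item $L_y$ is a nondegenerate subspace of $V\otimes\IQ_\ell$, of dimension $\dim_\IQ L(s)$.
\item $L_{yg}=g^{-1}L_y\,g$ for all $g\in G(\IQ_\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only the dimension needs proof. Near a point $(s,x)$, the set $Z(\IC)$ is the locus in a small open subset of $\Omega$ where the flat continuation of $x$ remains a Hodge class. This locus is given by the single equation $\pair{x}{\omega}=0$.

(b) The condition $x\in\sfV_\ell$ is closed, so it holds on $\shZ[1/\ell]$. Hence $L(s)\otimes\IQ_\ell$ injects into $\sfV_{\ell,s}$. In particular $x^\dagger=x$ for $x\in L(s)$. So $Q(x)=\tr(xx^\dagger)/\dim C$ is a rational, positive definite form on $L(s)$ by (\ref{par:ab}).

(c) Choose $m$ such that $\ell^m\phi_g$ and $\ell^m\phi_g^{-1}$ are isogenies. Then
\[
(y,x)\mapsto(yg,\ \ell^{2m}\phi_g^{-1}x\phi_g)
\]
is a morphism from $\wt\shS\times_\shS\shE$ to itself. In terms of $\eta$ it is $x\mapsto\ell^{2m}g^{-1}xg$, so it preserves special endomorphisms in characteristic $0$. As $\wt\shS\to\shS$ is flat, every point of the closed subset $\wt\shS\times_\shS\shZ$ is a specialization of one of its points of characteristic $0$. So the morphism preserves this subset. This gives $g^{-1}L_y\,g\subset L_{yg}$, and the same argument for $g^{-1}$ gives equality.
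\end{proof}

\subsection{A Tate theorem}

\begin{theorem}\label{thm:tate}
Let $k$ be finitely generated over $\IF_p$, let $s\in\shS(k)$, and let $\ell\ne p$. If $\dim L(\bar s)\ge5$, then every $\Gal_k$-invariant vector of $\sfV_{\ell,\bar s}$ lies in $L(\bar s)\otimes\IQ_\ell$.
\end{theorem}

\begin{proof}
After a finite extension of $k$, all endomorphisms of $A_{\bar s}$ are defined over $k$. Choose $y\in\wt\shS(k^{\mathrm{sep}})$ over $s$, and define $r\colon\Gal_k\to K_\ell$ by $\sigma(y)=y\,r(\sigma)$. Via $\eta_y$, the Galois action on the Tate module of $A_s$ is $r$. So the invariant vectors are the elements of $V\otimes\IQ_\ell$ that commute with $r(\Gal_k)$ in the Clifford algebra. The subspace $L=L_y$ is nondegenerate and consists of invariant vectors. It therefore suffices to show that an invariant vector $u\in L^\perp$ is zero.

\smallskip
\textbf{Step 1.} Every quadratic form over $\IQ_\ell$ in at least five variables is isotropic. So there are $e,v\in L$ with $Q(e)=0$ and $\pair{e}{v}=1$. For $t\in\IQ_\ell$ put
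\[
g_t=1+t\,eu.
\]
Since $eu=-ue$ and $e^2=0$, we have $g_t^{-1}=g_{-t}$. For $w\in V\otimes\IQ_\ell$ the Clifford relations give
\begin{equation}\label{eq:eichler}
g_t^{-1}wg_t=w+t\pair{e}{w}u-t\pair{u}{w}e-t^2Q(u)\pair{e}{w}e.
\end{equation}
Hence $g_t\in G(\IQ_\ell)$. It commutes with $r(\Gal_k)$, because $e$ and $u$ do.

\smallskip
\textbf{Step 2.} Let $s_t$ be the image of $yg_t$ in $\shS$. For $\sigma\in\Gal_k$ we have
\[
\sigma(yg_t)=y\,r(\sigma)g_t=yg_t\,r(\sigma),
\]
so $s_t\in\shS(k)$. We claim that the set $\{s_t:t\in\IQ_\ell\}$ is finite. This is clear if $k$ is finite. In general, the $\ell$-power quasi-isogeny $\phi_{g_t}\colon A_{s_t}\to A_s$ commutes with Galois on Tate modules, so it is defined over $k$. By Theorem~\ref{thm:finite}, the polarized abelian varieties $A_{s_t}$ fall into finitely many isomorphism classes. Each has finitely many bases of its $3$-torsion, and $\shS\to\shA$ is finite. The claim follows.

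\smallskip
\textbf{Step 3.} Let $\pi_t\in\End(V\otimes\IQ_\ell)$ be the orthogonal projector onto $L_{yg_t}=g_t^{-1}Lg_t$. By Step~2, the points $yg_t$ lie in finitely many $K_\ell$-orbits. By Lemma~\ref{lem:special}(c), so do the projectors $\pi_t$. As $K_\ell$ is compact, $t\mapsto\pi_t$ is bounded on $\IQ_\ell$.

On the other hand, $\pi_t$ is the conjugate of $\pi_0$ by the isometry \eqref{eq:eichler}, so it is polynomial in $t$. A bounded polynomial on $\IQ_\ell$ is constant. Thus $g_1^{-1}Lg_1=L$, and in particular
\[
g_1^{-1}vg_1=v+u-Q(u)e\in L.
\]
It follows that $u\in L\cap L^\perp=0$.
\end{proof}

\section{Period morphisms}

\subsection{The basic set-up}

\begin{setup}
Let $f\colon\sX\to\sfM$ be as in Theorem~B, of relative dimension $d$, and let $\xi$ be the class of a relatively ample line bundle. Put $\sfH=R^2f_{\IC*}\IQ(1)$ and $\sfH_\ell=R^2f_*\IQ_\ell(1)$, and use the same symbols for their pullbacks. They carry the nondegenerate pairing $\pair{a}{b}=-\int a\cup b\cup\xi^{d-2}$.

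Let $S_\IC$ be a connected finite \'etale cover of a connected component of $\sfM_\IC$. Since $\sfM$ is irreducible, $S_\IC\to\sfM_\IQ$ is surjective and the Kodaira--Spencer map is nonzero on $S_\IC$. The latter says that $\mathrm{Fil}^0\sfH=(\sfH^{1,-1})^\perp$ is not flat. So \emph{the line bundle $\sfH^{1,-1}$ is not flat.}

We choose $S_\IC$ so that the largest constant local subsystem $\sfH^{\mathrm{inv}}\subset\sfH$ has the greatest possible rank. Then $\sfH^{\mathrm{inv}}$ does not change when we pass to a further connected finite \'etale cover.
\end{setup}

\para By the theorem of the fixed part \cite[4.1.2]{Del71a}, $\sfH^{\mathrm{inv}}$ is a sub-VHS with constant Hodge decomposition. Its $(1,-1)$-part is zero, since otherwise it would equal $\sfH^{1,-1}$, which is not flat. So $\sfH^{\mathrm{inv}}$ consists of Hodge classes at every point. It contains $\xi$, so it is nondegenerate by the Hodge index theorem. We obtain an orthogonal decomposition of VHS
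\[
\sfH=\sfH^{\mathrm{inv}}\oplus\sfP .
\]
Here $\sfP$ has no nonzero global section. By the Hodge--Riemann relations its signature is $(\operatorname{rank}\sfP-2,\,2)$. Let $\sfP_\IZ$ be the intersection of $\sfP$ with the image of integral cohomology. After passing to a further cover, we assume that $\sfP_\IZ/3$ is constant.

\para Let $\Lambda=\IQ^5$, with the sum of squares as quadratic form, viewed as a constant VHS of type $(0,0)$. Let $V$ be a fiber of $\sfP\oplus\Lambda$, and apply Section~\ref{sec:shimura} to $V$.

The group $\Gamma=G(\IQ)\cap K$ is torsion-free and meets the scalars trivially. Its image in $\mathrm{SO}(V)$ is arithmetic \cite[Prop.~3.2]{Mil05}. After one more finite cover, the monodromy of $\sfP\oplus\Lambda$ therefore lies in this image. The period map $S_\IC^{\mathrm{an}}\to\Gamma\backslash\Omega\subset\Sh(\IC)$ is then defined, and it is algebraic by Borel's theorem \cite[Thm~3.10]{Bor}. This is the Kuga--Satake construction in families, as in \cite[\S5]{Del72}. It gives
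\[
\rho\colon S_\IC\to\Sh_\IC\qquad\text{with}\qquad\rho^*\sfV=\sfP\oplus\Lambda .
\]
Let $\theta\colon\rho^*\sfV\to\sfH$ be the morphism of VHS that is the identity on $\sfP$ and zero on $\Lambda$.

\subsection{Spreading out}

The next lemma is Green's argument for the density of Noether--Lefschetz loci; cf.\ \cite[\S5.3.4]{Voi}.

\begin{lemma}\label{lem:NL}
There are finitely many points $s_i\in S_\IC(\IC)$ and Hodge classes $x_i\in(\rho^*\sfV)_{s_i}$ whose parallel transports along suitable paths span $V$.
\end{lemma}

\begin{proof}
Choose a holomorphic disc $\Delta\to S_\IC$ on which the period is not constant. Trivialize $\rho^*\sfV$ on $\Delta$, and let $\omega\colon\Delta\to V_\IC$ be a holomorphic generator of the $(1,-1)$-part.

Some real vector $v_0\perp\omega(0)$ satisfies $\pair{v_0}{\omega(z)}\not\equiv0$. Otherwise every $\omega(z)$ would lie in the plane spanned by $\omega(0)$ and $\overline{\omega(0)}$. That plane has only two isotropic lines, so the period would be constant.

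By Rouch\'e's theorem, $\pair{v}{\omega(z)}$ has a zero in $\Delta$ for every $v\in V_\IR$ near $v_0$. If $v$ is rational, it is a Hodge class at that zero. The rational vectors near $v_0$ span $V$.
\end{proof}

\begin{proposition}\label{prop:model}
There are a finitely generated subring $R\subset\IC$, smooth over $\IZ[1/N]$, and a smooth model $S$ of $S_\IC$ over $R$, of finite type and with geometrically irreducible fibers, with the following properties. The morphisms from $S_\IC$ to $\sfM$ and $\Sh$ come from morphisms $S\to\sfM$ and $\rho\colon S\to\shS$, and for every prime $\ell$:
\begin{enumerate}
\item $\theta\otimes\IQ_\ell$ comes from a morphism $\theta_\ell\colon\rho^*\sfV_\ell\to\sfH_\ell$ of lisse sheaves on $S[1/\ell]$.
\item $\Lambda$ comes from a subspace of $\End(A_S)_\IQ$. At every geometric point $s$ of $S[1/\ell]$, it injects into $L(\rho(s))$, and $\ker\theta_{\ell,s}=\Lambda\otimes\IQ_\ell$.
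\item Put $\sfP_\ell=\operatorname{im}\theta_\ell$. Then $\sfH_\ell=\sfP_\ell\oplus\sfP_\ell^\perp$, and every geometric stalk of $\sfP_\ell^\perp$ consists of algebraic classes.
\end{enumerate}
\end{proposition}

\begin{proof}
The elements of $\Lambda$ are endomorphisms of the VHS $\rH_1(A,\IQ)$ on $S_\IC$. So they lie in $\End(A_{S_\IC})_\IQ$ \cite[4.4.3]{Del71a}. Take $(s_i,x_i)$ as in Lemma~\ref{lem:NL}. After scaling, $x_i$ is an endomorphism of $A_{s_i}$, and by the Lefschetz $(1,1)$-theorem $\theta(x_i)=c_1(\mathcal L_i)$ for a line bundle $\mathcal L_i$ on $\sX_{s_i}$.

Choose $R$ so that $S_\IC$, the two morphisms, a basis of $\Lambda$, and all $s_i,x_i,\mathcal L_i$ are defined over $R$. After inverting an element of $R$, the smoothness and irreducibility conditions hold \cite[9.7.7]{EGA}. None of these choices involves $\ell$.

(a) Let $F$ be the fraction field of $R$ and $\bar F$ its algebraic closure in $\IC$. Since $S_\IC$ and $S_{\bar F}$ have the same \'etale fundamental group, $\theta\otimes\IQ_\ell$ defines a morphism $\theta_\ell$ over $S_{\bar F}$. Let $\sigma\in\Gal_F$. The point $s_i$ is $F$-rational, and both $x_i$ and $\theta_\ell(x_i)=c_1(\mathcal L_i)$ are Galois invariant. So the morphism $\sigma(\theta_\ell)-\theta_\ell$ kills every $x_i$. It commutes with parallel transport, so it is zero by Lemma~\ref{lem:NL}. Hence $\theta_\ell$ descends to $S_F$, and it extends to $S[1/\ell]$ by (\ref{par:spec})(a).

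(b), (c) Embed the function field of $S$ into $\IC$ over $R$. The resulting geometric generic point of $S$ is a complex point of $S_\IC$. There, (b) holds by construction, and (c) holds because $\sfH^{\mathrm{inv}}$ consists of Hodge classes. Both statements pass to all geometric points, because the sheaves involved are lisse, $\shZ$ is closed in $\shE$, and algebraic classes specialize.
\end{proof}

These properties persist when we enlarge $R$ inside $\IC$, as long as it stays smooth over $\IZ$.

\section{Proof of Theorem B}

\subsection{Monodromy on the fibers}

Since $3$ is invertible in $R$, the sheaf $\sfP_3$ is defined on all of $S$.

\begin{lemma}\label{lem:monodromy}
After enlarging $R$, the following holds. If $b$ is a geometric point of $\Spec R$, and $Y$ is an integral scheme that is finite and surjective over $S_b$, then $\rH^0(Y,\sfP_3)=0$.
\end{lemma}

\begin{proof}
Let $P$ be the intersection of $\sfP_3$ with the image of $R^2f_*\IZ_3(1)$. On $S_\IC$ it equals $\sfP_\IZ\otimes\IZ_3$, which has no nonzero section. By compactness there is $m\ge1$ such that, on $S_\IC$,
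\begin{equation}\label{eq:mod3}
P/3\text{ is constant, and every global section of }P/3^m\text{ vanishes modulo }3.
\end{equation}
View $P/3$ and $P/3^m$ as finite \'etale covers of $S$. Enlarge $R$ so that their connected components over $\IC$ are defined over $R$ and have geometrically connected fibers over $R$ \cite[9.7.7]{EGA}. A global section is the same as a connected component of degree one. So \eqref{eq:mod3} holds on every $S_b$. In particular $\rH^0(S_b,P)=0$, since a nonzero section could be scaled to be nonzero modulo $3$.

In a stalk of $P$, the vectors with finite $\pi_1(S_b)$-orbit form a saturated sublattice. The group $\pi_1(S_b)$ acts on it through a finite group that is trivial modulo $3$. By Minkowski's lemma this action is trivial, so the sublattice is zero. Finally, $\pi_1(Y)\to\pi_1(S_b)$ has image of finite index by (\ref{par:spec})(a).
\end{proof}

We fix such an $R$ from now on.

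\subsection{From special endomorphisms to divisors}

\begin{proposition}\label{prop:lift}
Let $s$ be a geometric point of $S[1/\ell]$ and let $x\in\End(A_s)$ be special. Then $\theta_\ell(x)\in\rH^2(\sX_s,\IQ_\ell(1))$ is algebraic.
\end{proposition}

\begin{proof}
Let $\shZ'$ be an irreducible component of $\shZ$ through $(\rho(s),x)$. Let $Y$ be an irreducible component of $S\times_\shS\shZ'$ through $(s,x)$, with its reduced structure. Then $Y$ is finite over $S$, and $x$ extends to the tautological endomorphism $\mathbf x$ of $A_Y$.

We bound the dimension of $Y$; all dimensions are Krull dimensions. By Lemma~\ref{lem:special}(a), every component of $S\times_\IZ\shZ'$ has dimension at least $\dim S+n-1$. Since $\shS$ is smooth of relative dimension $n$ over $\IZ$, its diagonal is locally cut out by $n$ equations. The same then holds for $S\times_\shS\shZ'$ inside $S\times_\IZ\shZ'$. These schemes are of finite type over $\IZ$, so Krull's height theorem gives
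\[
\dim Y\ge\dim S-1 .
\]

\emph{Case 1: $Y$ dominates $\Spec R$.} Then the function field of $Y$ embeds into $\IC$ over $R$. So a geometric generic point of $Y$ is a complex point of $S_\IC$ together with a special endomorphism. At this point $\theta(\mathbf x)$ is a rational Hodge class, hence algebraic by the Lefschetz $(1,1)$-theorem. Now apply (\ref{par:spec})(b) to the section $\theta_\ell(\mathbf x)$ on $Y[1/\ell]$. It shows that $\theta_\ell(x)$ is algebraic.

\emph{Case 2: $Y$ does not dominate $\Spec R$.} Let $B$ be the closure of its image, and let $b$ be a geometric generic point of $B$. Then
\[
\dim Y_b=\dim Y-\dim B\ge(\dim S-1)-(\dim R-1)=\dim S_b .
\]
So some irreducible component of $Y_b$ is finite and surjective over $S_b$. By Lemma~\ref{lem:monodromy}, the section $\theta_3(\mathbf x)$ of $\sfP_3$ vanishes on this component. Since $Y$ is connected, it vanishes on all of $Y$. By Proposition~\ref{prop:model}(b) and (\ref{par:ab}),
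\[
x\in(\Lambda\otimes\IQ_3)\cap\End(A_s)_\IQ=\Lambda .
\]
Therefore $\theta_\ell(x)=0$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem B]
The image of $S\to\sfM$ is constructible and contains $\sfM_\IQ$. So it contains $\sfM_{\IF_p}$ for all but finitely many $p$. Fix such a prime $p$, a point $s_0\in\sfM_{\IF_p}$ and a prime $\ell\ne p$. Choose $s\in S$ over $s_0$. The residue fields $k_0\subset k$ of $s_0$ and $s$ are finitely generated over $\IF_p$.

Let $c\in\rH^2(\sX_{\bar s_0},\IQ_\ell(1))=\sfH_{\ell,\bar s}$ be invariant under $\Gal_{k_0}$, hence under $\Gal_k$. By Proposition~\ref{prop:model}, $\theta_\ell$ maps the orthogonal complement of $\Lambda$ in $\rho^*\sfV_\ell$ isomorphically onto $\sfP_\ell$. So we can write
\[
c=c'+\theta_\ell(u),
\]
where $c'\in\sfP^\perp_{\ell,\bar s}$ is algebraic and $u\in\sfV_{\ell,\rho(\bar s)}$ is $\Gal_k$-invariant. The space $L(\rho(\bar s))$ contains $\Lambda$, so it has dimension at least $5$. By Theorem~\ref{thm:tate}, $u$ is a $\IQ_\ell$-combination of special endomorphisms. By Proposition~\ref{prop:lift}, $\theta_\ell(u)$ is algebraic, and hence so is $c$.

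Thus $c=\sum_j a_j\,c_1(\mathcal L_j)$ with $a_j\in\IQ_\ell$, where the line bundles $\mathcal L_j$ are defined over a finite normal extension $k'/k_0$. Since $c$ is Galois invariant, taking norms gives
\[
[k':k_0]\,c=\sum_j a_j\,c_1(\mathrm{Nm}_{k'/k_0}\mathcal L_j).
\]
So $c$ lies in the image of $\Pic(\sX_{s_0})\otimes\IQ_\ell$.
\end{proof}

\begin{thebibliography}{Del71b}
\small

\bibitem[ASD73]{ASD} M. Artin and H. P. F. Swinnerton-Dyer, \emph{The Shafarevich--Tate conjecture for pencils of elliptic curves on K3 surfaces}, Invent. Math. 20 (1973).

\bibitem[BST24]{BST} B. Bakker, A. N. Shankar and J. Tsimerman, \emph{Integral canonical models of exceptional Shimura varieties}, arXiv:2405.12392.

\bibitem[Bor72]{Bor} A. Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. 6 (1972).

\bibitem[Cha16]{Cha} F. Charles, \emph{Birational boundedness for holomorphic symplectic varieties, Zarhin's trick for K3 surfaces, and the Tate conjecture}, Ann. of Math. 184 (2016).

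\bibitem[Del71a]{Del71a} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[Del71b]{Del71b} P. Deligne, \emph{Travaux de Shimura}, S\'eminaire Bourbaki, Exp.~389, Lecture Notes in Math. 244, Springer, 1971.

\bibitem[Del72]{Del72} P. Deligne, \emph{La conjecture de Weil pour les surfaces K3}, Invent. Math. 15 (1972).

\bibitem[Del81]{Del81} P. Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle}, in Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem[FC90]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[GY25]{GY} H. Guo and Z. Yang, \emph{The Tate conjecture for surfaces of geometric genus one -- embracing singularities}, arXiv:2501.18541.

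\bibitem[HYZ22]{HYZ} P. Hamacher, Z. Yang and X. Zhao, \emph{On the Tate conjecture for divisors on varieties with $h^{2,0}=1$ in positive characteristics}, arXiv:2207.11904.

\bibitem[Kis10]{Kis10} M. Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Kis17]{Kis17} M. Kisin, \emph{Mod $p$ points on Shimura varieties of abelian type}, J. Amer. Math. Soc. 30 (2017).

\bibitem[LMS14]{LMS} M. Lieblich, D. Maulik and A. Snowden, \emph{Finiteness of K3 surfaces and the Tate conjecture}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem[Mad15]{MP15} K. Madapusi Pera, \emph{The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. 201 (2015).

\bibitem[Mad16]{MP16} K. Madapusi Pera, \emph{Integral canonical models for Spin Shimura varieties}, Compos. Math. 152 (2016).

\bibitem[MP12]{MaPo} D. Maulik and B. Poonen, \emph{N\'eron--Severi groups under specialization}, Duke Math. J. 161 (2012).

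\bibitem[Mil86]{Mil86} J. S. Milne, \emph{Abelian varieties}, in Arithmetic Geometry (G. Cornell and J. Silverman, eds.), Springer, 1986.

\bibitem[Mil05]{Mil05} J. S. Milne, \emph{Introduction to Shimura varieties}, in Harmonic analysis, the trace formula, and Shimura varieties, Clay Math. Proc. 4, 2005.

\bibitem[Moo17]{Moo} B. Moonen, \emph{On the Tate and Mumford--Tate conjectures in codimension 1 for varieties with $h^{2,0}=1$}, Duke Math. J. 166 (2017).

\bibitem[Mor85]{MB} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).

\bibitem[Mum70]{Mum} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Tat66]{Tat} J. Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. 2 (1966).

\bibitem[Voi03]{Voi} C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

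\bibitem[Zar14]{Zar} Yu. G. Zarhin, \emph{Abelian varieties over fields of finite characteristic}, Cent. Eur. J. Math. 12 (2014); arXiv:1301.5594.

\end{thebibliography}

\end{document}
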